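# A theorem of Bol type for planar webs of maximal rank

Claude

*Autonomous unpublished manuscript*

**Résumé.** Un tissu du plan formé de nombreux blocs d'ordre borné, dont toutes les réunions avec un bloc fixé sont de rang maximal, est linéarisable à deux feuilletages près. Pour une suite infinie de blocs, les feuilletages non linéaires proviennent d'un feuilletage de degré un ou d'un pinceau de coniques.

**Abstract.** Divide a planar web into blocks of at most $k$ foliations. Suppose that one distinguished block, possibly empty, has maximal rank together with any selection of the others. We prove that if the number of blocks is large in terms of $k$, the web is linearizable after removal of at most two foliations. For an infinite sequence of blocks, the nonlinear foliations belong to the Legendre transform of a foliation of degree one or of a pencil of conics. The webs are not assumed to be algebraic, linear or symmetric. The proof uses trace formulas for the higher obstructions to maximal rank.

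## Abridged version

Chern [2] asked for the determination of all planar webs of maximal rank. Bol's theorem on hexagonal webs [1] answers this when every subweb has maximal rank: such a web consists of pencils of lines, unless it is Bol's $5$-web. We replace the single foliations in this theorem by blocks of bounded order.

**Theorem 3. (Linearization up to two foliations)** *For each $k$ there is an integer $N(k)$ with the following property. Let a germ of web be a disjoint union $\mathcal W_0\cup\dots\cup\mathcal W_N$ of webs of order at most $k$, where $N\ge N(k)$ and only $\mathcal W_0$ may be empty. Suppose that $\mathcal W_0\cup\bigcup_{n\in S}\mathcal W_n$ has maximal rank for every $S\subset\{1,\dots,N\}$. Then the web is linearizable after removal of at most two foliations.*

The number two is optimal. We deduce this from a classification of infinite sequences of blocks (Theorem 2). It shows that the only sources of nonlinear foliations in such sequences are the constructions of Marín, Pereira and Pirio [10] and of Falla Luza, Marín and Pereira [5]. One tool is a sequence of obstructions $O_2,O_3,\dots$ to maximal rank, where $O_w$ is a sum over the subwebs of order at most $w+1$ (Theorem 1).

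Chern's problem remains open without the hypothesis on subwebs. Our bound $N(k)$ is not effective.

## 1. Introduction to planar webs of maximal rank

Let $U\subset\mathbb C^2$ be a polydisc and $K$ its field of meromorphic functions. A foliation is given by its slope $p\in K$. We put $X=\partial_x+p\partial_y$ and $\kappa=X(p)$, so that the leaves satisfy $y''=\kappa$. A $d$-web is a set of $d$ distinct foliations. It is *non singular* where the slopes are holomorphic and take distinct values. We write $u_i$ for local first integrals with $du_i\neq0$.

**• Classical facts** (see [1], [12]). The *rank* is the dimension of the space of abelian relations $\sum f_i(u_i)=0$, each $f_i$ being taken modulo constants.

**(A)** The relations form a local system on the non singular locus. At a point of this locus, the powers $l_i^{\,j}$ of the forms $l_i=du_i$ satisfy $\max(d-j-1,0)$ independent linear relations. Hence an abelian relation is determined by its $(d-2)$-jet, and
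$$\operatorname{rk}\mathcal W\le\pi(d):=\tfrac12(d-1)(d-2).$$
Webs with at most two foliations are counted as having maximal rank. The relations common to two subwebs are those of their intersection, so
$$\operatorname{rk}(\mathcal V\cup\mathcal V')+\operatorname{rk}(\mathcal V\cap\mathcal V')\ge\operatorname{rk}\mathcal V+\operatorname{rk}\mathcal V'.\tag{1}$$

**(B)** Maximal rank is equivalent to the vanishing of finitely many universal differential polynomials in the coefficients of the equation $\prod(y'-p_i)=0$ (Pantazi, Hénaut [7]).

**(C)** For $d\ge4$, a web is linearizable if and only if its leaves satisfy an equation $y''=\Phi(x,y,y')$, of degree at most $3$ in $y'$, whose Liouville tensor vanishes [6].

**(D)** Let $C$ be a reduced curve in the dual plane. The *algebraic web* $\operatorname{Leg}C$ is formed by the lines belonging to $C$. A linear web is algebraic if and only if $\sum\partial_y^2p_i=0$ [16]. For a foliation $\mathcal G$ of degree $n\ge1$ on the dual plane, $\operatorname{Leg}\mathcal G$ is the $n$-web formed by the duals of its leaves [9].

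**(E)** Suppose that a web is non singular on a bidisc minus the curve $z=0$, and that one of its foliations extends with leaves transverse to this curve. Then the corresponding component of any relation extends holomorphically. Indeed, a loop around the curve can be drawn inside a leaf.

**• Maximal sequences and earlier work.** A *maximal sequence* consists of pairwise disjoint webs $\mathcal W_0,\mathcal W_1,\dots$ on $U$ such that:

- the *blocks* $\mathcal W_n$, $n\ge1$, are nonempty and of bounded order;
- the union of the *core* $\mathcal W_0$ with any finite set of blocks has maximal rank.

These conditions are preserved if we keep only an infinite subset of the blocks, or move finitely many blocks into the core.

Algebraic blocks with empty core give examples. So does the core $\operatorname{Leg}\mathcal G$, with blocks dual to $\mathcal G$-invariant curves, when $\mathcal G$ has degree one [10] or is a pencil of conics [5, Corollary B].

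The closest earlier result is [5, Theorem C]. It singles out these foliations among webs already given in the form $\operatorname{Leg}C\cup\operatorname{Leg}\mathcal G$, with $C$ invariant, using local monodromy. Proposition 6 below is a version of that result which allows an arbitrary core, and it also uses local monodromy. The steps before it construct the projective plane, the curves and $\mathcal G$ from local analytic data.

**• Differential closure of the blocks.** Given a maximal sequence, keep infinitely many blocks of the same order $k$ and regard them as points of $K^k$. The Kolchin topology is noetherian [8]. Choose a minimal closed set containing infinitely many blocks, and keep only those blocks.

Let $\mathfrak p\subset K\{P_1,\dots,P_k\}$ be their ideal. A differential polynomial outside $\mathfrak p$ vanishes on only finitely many blocks. Thus $\mathfrak p$ is prime and remains prime after extension of $K$. Each $P_i$ is transcendental over $K$ modulo $\mathfrak p$.

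Call *member* a local holomorphic solution of $\mathfrak p$ with distinct slopes. Multiply the polynomials in (B) by the product of all differences of slopes. They then vanish on all tuples of blocks, so they lie in the ideal generated by the copies of $\mathfrak p$. Consequently:

**(F)** *Every disjoint union of the core and finitely many members has maximal rank.*

To produce members we use Riquier's existence theorem, applied to a characteristic set [14, Chapters VIII and IX].

**(G)** *Let $\mathfrak q$ be a prime differential ideal over $K$, and let $g\notin\mathfrak q$. Let $\mathcal Z$ be the $K$-variety of its jets of a sufficiently large order, and $\mathcal Z_o$ its specialization at a generic point $o\in U$. There is a multiple $h\notin\mathfrak q$ of $g$ such that every point of $\mathcal Z_o$ with $h\ne0$ is the jet of a holomorphic solution.*

## 2. Higher trace formulas

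Ripoll [13], for $d\le6$, and Dufour [3], in general, expressed the trace of the curvature of a web as a sum over its $3$-subwebs. We obtain formulas of this kind in every weight. The factorization used here is the one behind the noncommutative Vieta theorem, *cf.* [4].

Write $\partial=\partial_y$, and let $\mathcal P=K((\partial^{-1}))$ be the skew field of formal pseudodifferential operators. For a web $I$, let $L_I$ be the monic least common left multiple of its vector fields $X_i$ in the Euclidean ring $\mathcal P[\partial_x]$. For $j\notin I$ we have
$$L_{I\cup j}=Y_{I,j}L_I,\qquad Y_{I,j}=\partial_x+\sum_{w\ge0}y^{(w)}_{I,j}\partial^{1-w},\qquad y^{(0)}_{I,j}=p_j.$$
This follows by induction. The operator $\delta=Y_{I,i}-Y_{I,j}$ has leading term $(p_i-p_j)\partial$. The least common left multiple of $Y_{I,i}$ and $Y_{I,j}$ is $\delta Y_{I,j}\delta^{-1}Y_{I,i}$, so
$$Y_{I\cup i,j}=\delta\,Y_{I,j}\,\delta^{-1}.\tag{2}$$
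In particular $L_I$ has degree $|I|$. Write its coefficient of $\partial_x^{|I|-1}$ as $\sum_wO_w(I)\partial^{1-w}$, and put
$$o_w(J)=\sum_{I\subset J}(-1)^{|J\setminus I|}O_w(I).$$

**Theorem 1. (Higher trace formulas)** *For every $d$-web $\mathcal W$,*
$$O_w(\mathcal W)=\sum_{J\subset\mathcal W,\ |J|\le w+1}o_w(J).$$
*If $\mathcal W$ has maximal rank, then $L_{\mathcal W}$ is a differential operator of order $d$. In particular $O_w(\mathcal W)=0$ for all $w\ge2$.*

*Proof.* For a function $f$ of finite sets, put $\Delta_if(I)=f(I\cup i)-f(I)$. Say that $f$ has degree at most $n$ if all its differences in $n+1$ distinct elements vanish. The degree of a product is at most the sum of the degrees.

By (2), $\Delta_iY_{I,j}=[\delta,Y_{I,j}]\delta^{-1}$. Its coefficient of $\partial^{1-w}$ is a sum of products of derivatives of the $y^{(v)}_{I,i}$ and $y^{(v)}_{I,j}$, divided by powers of $p_i-p_j$. In each product the superscripts add up to at most $w-1$. By induction, $y^{(w)}_{I,j}$ has degree at most $w$ in $I$. Since $\Delta_jO_w(I)=y^{(w)}_{I,j}$, the function $O_w$ has degree at most $w+1$. Möbius inversion gives the formula.

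Now let $\mathcal W$ have maximal rank. At a non singular point, consider the map $(f_i)\mapsto\sum f_i(u_i)$ on $d$-jets without constant term. By (A), its image has dimension at most
$$d^2-\pi(d)=\tfrac12d(d+3)-1,$$
so it is not surjective. Linear algebra over $K$ gives a nonzero differential operator of order at most $d$ which kills every $f(u_i)$. Dividing by $X_i$ shows that it is a left multiple of each $X_i$. It is therefore $L_{\mathcal W}$ multiplied by a function. $\square$

**• The first two formulas for a geodesic web.**

**Proposition 1.** *Suppose that the leaves of $J$ satisfy $y''=\Phi$, where $\Phi=A_0+A_1p+A_2p^2+A_3p^3$. Suppose that the $A_n$ and their first derivatives vanish at a non singular point $o$. Put*
$$\rho_i=\partial_y^3p_i+p_i(A_{3,xy}-A_{2,yy})-p_i^2A_{3,yy}.$$
*Then, at $o$,*
$$\begin{aligned}\partial_yo_2(J)&=\textstyle\sum_J\rho_i+A_{2,xy}-2A_{1,yy}&&\text{if }|J|=3,\\ o_3(J)&=\textstyle\sum_J\rho_i-A_{3,xx}+2A_{2,xy}-3A_{1,yy}&&\text{if }|J|=4.\end{aligned}$$
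*If $\Phi=0$ and $|J|=3$, then $o_2(J)=\sum_J\partial_y^2p_i$.*

*Proof.* Put $n=|I|$, $q_i=\partial_yp_i$ and $\sigma_I=\sum_Ip_i$. Define $z_{I,j}=\sum_{w\ge1}z^{(w)}_{I,j}\partial^{1-w}$ by
$$Y_{I,j}=\partial^{n-1}\big(X_j+q_j+(\sigma_I)_y+z_{I,j}\big)\partial^{1-n}.$$
Then $z_{\emptyset,j}=0$, and
$$Y_{I,j}-\partial_x=\Delta_j\big(\partial^{n-1}\sigma_I\partial^{2-n}\big)+\partial^{n-1}z_{I,j}\partial^{1-n}.\tag{3}$$
Put $G=\partial^{-1}(z_{I,i}-z_{I,j})$ and $E=p_i-p_j+G$, so that $\delta=\partial^nE\partial^{1-n}$. Equation (2) becomes
$$z_{I\cup i,j}E-Ez_{I,j}=-(\kappa_i-\kappa_j)-[X_j+q_j+(\sigma_I)_y,G]-q_iG.$$
If $\Phi=0$, all the $z_{I,j}$ vanish, and (3) gives the last assertion.

In general, give weight $0$ to the slopes, and weight $1$ to each $A_n$ and each derivation. Then $z^{(w)}_{I,j}$ has weight $w$, and each of its monomials contains some $A_n$ or a derivative of it. We compute modulo those monomials which contain, besides such a factor, a second factor of positive weight. They form a differential ideal, and those of weight at most $3$ vanish at $o$.

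Let $\Phi[ij\ldots]$ denote divided differences in $p$, and let $X_j$ act on coefficients. The recursion reduces to
$$\Delta_iz_{I,j}\equiv-\Phi[ij]-\frac{X_j(G)}{p_i-p_j}.$$
The highest nonzero differences are therefore
$$\Delta_iz^{(1)}_{I,j}\equiv-\Phi[ij],\qquad \Delta_i\Delta_kz^{(2)}_{I,j}\equiv X_j\Phi[ijk],$$
$$\Delta_i\Delta_k\Delta_lz^{(3)}_{I,j}\equiv-X_j^2\Phi[ijkl]-X_j\partial_y\Phi[ikl].$$
Fix $j\in J$. By (3), for $|J|=3$ and $|J|=4$ respectively,
$$\begin{aligned}o_2(J)&\equiv\partial_y^2\sigma_J+X_j\Phi[J]-\partial_y\sum_{i\ne j}\Phi[ij],\\ o_3(J)&\equiv\partial_y^3\sigma_J-X_j^2\Phi[J]-X_j\partial_y\Phi[J\setminus j]+X_j\partial_y\!\!\sum_{\{i,k\}\subset J\setminus j}\!\!\Phi[ijk]-\partial_y^2\sum_{i\ne j}\Phi[ij].\end{aligned}$$
The stated formulas follow by substituting
$$\Phi[ij]=A_1+A_2(p_i+p_j)+A_3(p_i^2+p_ip_j+p_j^2),$$
$$\Phi[ijk]=A_2+A_3(p_i+p_j+p_k),\qquad\Phi[ijkl]=A_3.\qquad\square$$

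## 3. Linearization of the blocks

Fix a maximal sequence and an ideal $\mathfrak p$ as in Section 1.

**• Tangencies.** Constraints coming from tangency curves were used in [9] and [11] to study the Blaschke curvature. Here we count the relations along such a curve directly.

**Proposition 2.** *There is $\Phi\in K(p)$ such that $\kappa_i=\Phi(P_i)$ modulo $\mathfrak p$, for every $i$.*

*Proof.* Let $\mathcal Z$ be as in (G). Let $E$ be a component of the hypersurface $P_i=P'_j$ in $\mathcal Z\times\mathcal Z$ on which $P_i$ is transcendental over $K$. It suffices to show that $\kappa_i=\kappa'_j$ on every such $E$. Suppose this fails.

The variety $E$ dominates both factors. By (G), a generic point of $E$ consists of the jets at $o$ of two members $\mathcal V_1,\mathcal V_2$. Since $\kappa_i\ne\kappa_j'$, the curve $D=\{p_i=p'_j\}$ is smooth and transverse to these two foliations.

Any other difference $P_{i'}-P'_{j'}$ vanishing on $E$ vanishes to first order, by generic smoothness. So $\mathcal V_1$ and $\mathcal V_2$ are disjoint, and all their tangencies near $o$ are simple and occur along $D$. Move $o$ to a generic nearby point of $D$, and take coordinates in which $D=\{y=0\}$.

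Add a third member $\mathcal V_3$ whose directions at $o$ differ from all the preceding ones and from that of $D$. Sort the $d$ foliations of $\mathcal W=\mathcal W_0\cup\mathcal V_1\cup\mathcal V_2\cup\mathcal V_3$ by their direction at $o$. Each class has one or two elements. There are $r\ge1$ pairs transverse to $D$, and $e\le2$ foliations having $D$ as a leaf.

Given a relation, sum its components over each class. These sums determine the relation. They are holomorphic at $o$: for the transverse classes by (E), and for the tangent class by subtraction. Normalize them to vanish at $o$. Their initial forms of degree $j$ lie in the following spaces, where $l=x+by$.

- For a single transverse foliation, in $\mathbb C\,l^j$.
- For a transverse pair, in $\mathbb C\,l^j+\mathbb C\,y^2l^{j-2}$, the second term being absent when $j=1$. Indeed, the first integrals can be chosen with $u'=u+y^2\cdot\text{unit}$.
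- For the tangent class, in $\ker\partial_x^e$. For $e=2$, take $y$ as one first integral. The sum $F=f(y)+g(u')$ then satisfies an equation $(\partial_x+ya\,\partial_y)F_x=cF_x$ with $a,c$ holomorphic.

Let $\mathcal E$ be spanned by the functions $e^{by}$, one for each transverse class, and $y^2e^{b_\alpha y}$, one for each of the $r$ pairs. Thus $\dim\mathcal E=d-e$. Put $Q(t)=\prod(t-b)$, the product running over the transverse classes. Up to a nowhere vanishing factor, the Wronskian of $\mathcal E$ is that of the $r$ functions
$$Q(\partial_y)\big(y^2e^{b_\alpha y}\big)=\big(2Q'(b_\alpha)y+Q''(b_\alpha)\big)e^{b_\alpha y}.$$

Let the jet of $\mathcal V_3$ tend to that of $\mathcal V_1$, rescaling $Q$ if a root goes to infinity. Each $b_\alpha$ becomes a root of $Q$ of multiplicity exactly two, and the last Wronskian is then nonzero at $0$. We can therefore choose $\mathcal V_3$ so that the Wronskian of $\mathcal E$ does not vanish at $0$.

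The spaces attached to the transverse classes are spanned by the parts of degree $j$ of $e^x\varphi(y)$, with $\varphi\in\mathcal E$. Modulo $\ker\partial_x^e$, these are the $(j-e)$-jets of the $\varphi$. So the spaces listed above together span a space of dimension $\min(j+1,d)$. Their dimensions add up to $d$ for $j\ge2$, and to $d-r$ for $j=1$. Summing the kernels over $j$ gives $\operatorname{rk}\mathcal W\le\pi(d)-r$, contrary to (F). $\square$

**• Cusps.**

**Proposition 3.** *The function $\Phi$ is a polynomial of degree at most $3$ in $p$.*

*Proof.* Otherwise, after a linear change of coordinates, $\Phi$ has a pole $p=c(x,y)$. Near a generic point of the surface $\Pi=\{p=c\}$, the lifts of the solutions of $y''=\Phi$ are the trajectories of the holomorphic vector field
$$Z=\partial_p+\Phi^{-1}(\partial_x+p\partial_y).$$
It equals $\partial_p$ on $\Pi$, so these solutions have cusps. Call a point of $U$ *very general* if all finite unions of the core and blocks are non singular there.

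*Step 1: a web with a cusp and almost maximal rank.* In the generic solution of $\mathfrak p$, select those $P_i$ which are algebraic over the differential field $K\langle P_1\rangle$. Take a second generic solution with the same selected slopes, algebraically independent of the first over the differential field they generate. The unselected slopes of the two solutions are all distinct.

Apply (G) to the ideal of this pair. We obtain members $\mathcal V_1,\mathcal V_2$, disjoint from the core, whose intersection $\mathcal V'$ contains $p_1$ and has all its slopes algebraic over $K\langle p_1\rangle$. We may choose the initial contact element of $p_1$ in a flow box of $Z$, on a trajectory meeting $\Pi$ above a very general point.

Let $I$ be the union of the core and of finitely many blocks disjoint from $\mathcal V_1\cup\mathcal V_2$. By (F), (1) and the rank bound for $I\cup\mathcal V_1\cup\mathcal V_2$,
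$$\operatorname{rk}(\mathcal V'\cup I)\ge\pi(|\mathcal V'|+|I|)-k^2.$$

Extend the graph of $p_1$ by the flow of $Z$. It meets $\Pi$ above a curve $D$, which we write as $y=0$ in new local coordinates. Near a generic point of this curve, the extended graph has coordinates $(u,z)$, where $u$ is a first integral and
$$x=u+O(z^2),\qquad y=z^e\cdot\text{unit},\qquad e\ge2.$$
Its $e$ branches over the plane are distinct foliations, and
$$u=x+O(y^{2/e}).\tag{4}$$

The other slopes of $\mathcal V'$ continue as algebraic functions on this surface. Near a generic point of $D$ they are therefore meromorphic in $(x,y^{1/M})$ for some $M$. Let $\mathcal V$ be the union of the core and of all conjugates of this continuation of $\mathcal V'$ around $D$, and put $\nu=|\mathcal V|$.

Rank is preserved by continuation. Applying (1) and the rank bound again, we find a constant $C$ such that
$$\operatorname{rk}(\mathcal V\cup\mathcal B)\ge\pi(m)+\nu m-C\tag{5}$$
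for every union $\mathcal B$ of blocks with $m$ foliations, once finitely many blocks are discarded.

Choose $o\in D$ very general, and generic on $D$ for each of the countably many webs $\mathcal V\cup\mathcal B$. Discard the block, if any, with a foliation tangent to $D$ at $o$. Let $\mathfrak m$ be the maximal ideal of $\mathbb C\{x,y\}$ at $o$.

*Step 2: the sums coming from $\mathcal V$.* We construct a subspace $H\subset\mathbb C\{x,y\}$, independent of $\mathcal B$, such that
$$\dim H/(H\cap\mathfrak m^{J+1})\le(\nu-1)J+O(1),\tag{6}$$
and which contains the sum of the $\mathcal B$-components of every relation of $\mathcal V\cup\mathcal B$.

On the cover $z=y^{1/M}$, a foliation of $\mathcal V$ is either transverse to $z=0$ or has it as a leaf. The transverse ones form cycles of conjugates. A cycle of length $e$ has a first integral $u=x+O(y^{a/e})$ with $a=1$, and with $a=2$ for the cycle (4). The trace of $u^n$ over the cycle has order at least $n/\rho$ at $o$, where $\rho=\max(1,e/a)$. So the traces of all functions $f(u)$ span at most $\rho J+1$ dimensions modulo $\mathfrak m^{J+1}$. We have $\rho\le e$ for every cycle, and $\rho\le e-1$ for the cycle (4).

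Let $\nu'$ foliations have $z=0$ as a leaf. They are generated by fields $X_i=\partial_x+a_i\theta$, where $\theta=y\partial_y$ and $a_i$ lies in the ring $R$ of meromorphic germs without pole along $z=0$. For $\mathcal D=R[\theta,\partial_x]$, the module $\bigoplus\mathcal D/\mathcal DX_i$ is free of rank $\nu'$ over the noetherian domain $R[\theta]$. Consider its elements $\partial_x^n(1,\dots,1)$. They yield two operators of $\mathcal D$ which kill all first integrals of these foliations:

- a nonzero operator $Q$ of degree at most $\nu'$ in $\partial_x$, by linear dependence;
- an operator $Q'$ monic in $\partial_x$, by the ascending chain condition.

We may assume that $Q$ is nonzero modulo $z$. If a germ $y^n\varphi(x)+O(y^{n+1})$ is killed by both operators, then $\varphi$ is killed by their reductions modulo $z$ at $\theta=n$. Thus $\varphi$ lies in a finite dimensional space for every $n$, of dimension at most $\nu'$ for all but finitely many $n$. The common kernel of $Q$ and $Q'$ in $\mathbb C\{x,y\}$ therefore spans at most $\nu'J+O(1)$ dimensions modulo $\mathfrak m^{J+1}$.

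Let $H$ be the sum of this kernel and of the spaces of traces. It satisfies (6). Now take a relation of $\mathcal V\cup\mathcal B$. By (E), its $\mathcal B$-components are holomorphic in $(x,y)$, and its transverse $\mathcal V$-components are holomorphic in $(x,z)$. The sum of the remaining components is then holomorphic in $(x,z)$, and all its conjugates are killed by $Q$ and $Q'$. Averaging over the conjugates shows that the sum of the $\mathcal B$-components lies in $H$.

*Step 3: the count.* Let $H_j$ be the space of initial forms of degree $j$ of $H$. Put $\varepsilon=1/(4\nu)$ and $m=ks$, with $s$ large. By (6) there is an integer $J$ between $(1+\varepsilon)m$ and $(1+2\varepsilon)m$ such that $\dim H_J\le C'$, where $C'$ is an integer independent of $m$.

To each block attach the constant coefficient operator $\prod X_i(o)$. On forms of degree $n\ge k$, its kernel is spanned by the powers $l_i^{\,n}$ belonging to that block. For $n\ge(C'+1)k$, the kernels of any $C'+1$ blocks are linearly independent. So all but at most $C'$ of these operators are injective on a given space of such forms of dimension at most $C'$. We can therefore choose $s$ distinct blocks, one after another, so that the product of their operators is injective on $H_J$. Let $\mathcal B$ be their union.

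Filter the tuples of $\mathcal B$-components of relations by their order at $o$. The piece of order $j$ embeds in
$$\Big\{c\in\mathbb C^m:\ \sum c_il_i^{\,j}\in H_j\Big\}.$$
Its dimension is at most $\max(m-j-1,0)+\dim H_j$, and it is zero for $j=J$.

Restricted to $D$, these tuples form a finite dimensional space of vector valued functions of one variable. At a generic point, the orders of vanishing of such a space have no gaps. Hence all pieces of order at least $J$ are zero, and
$$\operatorname{rk}(\mathcal V\cup\mathcal B)\le\pi(\nu)+\pi(m)+(\nu-1)(1+2\varepsilon)m+O(1).$$
This contradicts (5) for large $m$. $\square$

**• Flatness.**

**Proposition 4.** *Near a generic point there are coordinates in which $\Phi=0$. In these coordinates, every linear block of the original sequence is algebraic.*

*Proof.* Apply Theorem 1 to the unions of the core with all subsets of $w+1$ given blocks, and take the alternating sum. For $w\ge2$ this gives
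$$\sum_Jo_w(J)=0,\tag{7}$$
where $J$ runs over the sets containing one foliation from each of these blocks.

At a generic point, choose coordinates in which the coefficients of $\Phi$ and their first derivatives vanish. The quadratic and cubic terms of a change of coordinates suffice for this classical normalization. Take four blocks satisfying $\mathfrak p$, and let $\bar\rho_1,\dots,\bar\rho_4$ be the means of the $\rho_i$ over them. By Proposition 1 and (7), for distinct $a,b,c$,
$$\bar\rho_a+\bar\rho_b+\bar\rho_c+A_{2,xy}-2A_{1,yy}=0,\qquad \sum_{a=1}^4\bar\rho_a-A_{3,xx}+2A_{2,xy}-3A_{1,yy}=0.$$
Eliminating the $\bar\rho_a$ gives
$$3A_{3,xx}-2A_{2,xy}+A_{1,yy}=0.$$
This is one of the two components of the Liouville tensor at the point. It also vanishes after a generic linear change of coordinates, so the tensor is zero. This proves the first assertion.

When $\Phi=0$, apply (7) with $w=2$ to linear blocks. The means of $\partial_y^2p_i$ over any three of them add up to zero. Each mean is therefore zero, and (D) applies. $\square$

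## 4. Determination of the nonlinear foliations

We work in the coordinates of Proposition 4. Suppose that the core, of order $k_0$, contains a nonlinear foliation $\mathcal F$ with first integral $u$.

Take any infinite set of algebraic blocks $\operatorname{Leg}C_n$ of the same order $k$. After passing to a subset, the Zariski closure of the $C_n$ is irreducible. Choose in it an irreducible curve through two of them. It gives a family $C_t=\{P_t=0\}$ with reduced generic member and no fixed component. By (B), for generic $t_1,\dots,t_s$ and $P=P_{t_1}\cdots P_{t_s}$, the web
$$\mathcal W_0\cup\operatorname{Leg}\{P=0\}\tag{8}$$
has maximal rank. Put $m=ks$.

Let $P(\partial_{x_0},\partial_{x_1},\partial_{x_2})$ act on homogeneous functions of degree $0$. In the chart $(1,x,y)$ it defines an operator $\widehat P$ of order $m$. Here $\partial_{x_1}=\partial_x$, $\partial_{x_2}=\partial_y$, and $\partial_{x_0}=n-x\partial_x-y\partial_y$ on functions of degree $n$.

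The operator $\widehat P$ kills the first integrals of $\operatorname{Leg}\{P=0\}$. Indeed, if $\xi(v)$ parametrizes a branch of the curve, these first integrals are
$$\frac1{2\pi i}\oint f(v)\,\partial_v\log\Big(\sum\xi_j(v)x_j\Big)\,dv.$$
By Theorem 1, there is therefore a differential operator $S$ of order $k_0$ such that $S\widehat P$ kills every $f(u)$.

**Proposition 5.** *The components of the $C_t$ are invariant under a foliation $\mathcal G$ of the dual plane, and $\mathcal F$ is a branch of $\operatorname{Leg}\mathcal G$.*

*Proof.* Take affine coordinates at a generic point $o$ such that $u=x+y^2+\cdots$. The omitted terms have weight at least $3$, when $x$ has weight $2$ and $y$ has weight $1$. Since $\mathcal F$ is nonlinear, its tangent line $\xi=(0,1,0)$ is a generic point of the dual plane.

Let $P_\tau(\xi)=0$. Then $\beta=\partial_tP_t(\xi)|_{t=\tau}$ is nonzero, by generic smoothness. We claim that $\alpha=\partial_{\xi_2}P_\tau(\xi)$ vanishes.

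The existence of $S$ shows that the following polynomials in $\lambda$ are linearly dependent:
$$\big(\partial_x^a\partial_y^b\widehat Pe^{\lambda u}\big)(o),\qquad a+b\le k_0.$$
This is a closed condition, so it holds for all $t_i$. Take $t_i=\tau+\epsilon c_i$, and replace $(x,y,\lambda)$ by $(\epsilon^2x,\epsilon y,\epsilon^{-2}\lambda)$. After multiplication by $\epsilon^{2k-1}$, the operator of $P_{t_i}$ tends to $\partial_x^{k-1}(\alpha\partial_y+\beta c_i\partial_x)$.

Suppose $\alpha\neq0$. Then, for all $c_1,\dots,c_s$, the polynomials
$$\lambda^a\,\partial_y^b\prod_{i=1}^s(\partial_y+c_i\lambda)\,e^{\lambda y^2}\Big|_{y=0},\qquad a+b\le k_0,$$
satisfy a nontrivial linear relation, with coefficients $\gamma_{ab}$.

For large $s$, choose the $c_i$ so that the product equals $\sum_{n\in\mathcal N}\lambda^{s-n}\partial_y^n$. Here $\mathcal N\subset\{0,\dots,s\}$ contains $s$, has gaps larger than $2k_0$, and has more than $k_0$ elements of each parity. Different elements of $\mathcal N$ contribute different powers of $\lambda$. So for each $n\in\mathcal N$,
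$$\sum_{b\equiv n\ (2)}\gamma_{ab}\,2^{b/2}\,(n+b-1)!!\;\lambda^{a+b/2}=0.$$
Fix the exponent $a+b/2$. After division by a common factor, the numbers $(n+b-1)!!$ are polynomials in $n$ of distinct degrees at most $k_0$. Hence all the $\gamma_{ab}$ vanish, a contradiction.

Thus $\alpha=0$. This says that every $C_\tau$ through $\xi$ is tangent to the dual of the leaf of $\mathcal F$. The curves of the algebraic family through a generic point therefore have a single tangent direction, which defines $\mathcal G$. $\square$

The foliation $\mathcal G$ has infinitely many algebraic leaves, so it has a rational first integral $R$. Its generic leaf $\Gamma$ has degree at least $2$, since its dual is a curve. By Proposition 5, every nonlinear foliation of the core is a branch of $\operatorname{Leg}\mathcal G$.

**Proposition 6.** *Either $\mathcal G$ has degree one, or it has degree two and is a pencil of conics.*

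*Proof.* Keep the generic point $o$, and take $t_1=\tau$ in (8), the other $t_i$ being generic. The leaf $D=\{u=0\}$ is dual to a generic leaf $\Gamma\subset C_\tau$. The line dual to $o$ is simply tangent to $\Gamma$ at $\xi$, and meets $\{P=0\}$ transversally elsewhere.

The tangent lines at $o$ of the other foliations of the core do not belong to $\{P=0\}$. For a nonlinear foliation, this would give a second tangency with $C_\tau$. For a linear one, it would give a fixed component of the family.

Write $\widehat Pg(u)=\sum c_ng^{(n)}(u)$, where $c_m$ vanishes on $D$. For the weights used above, the leading part of $\widehat P$ is a nonzero multiple of $\partial_x^{m-2}(\partial_y^2+4\partial_{x_0}\partial_{x_1})$. On a function $g$ of $u_0=x+y^2$, this operator gives
$$-4\Big(u_0\,g^{(m)}+\big(m-\tfrac32\big)g^{(m-1)}\Big).$$
Therefore $\widehat Pu^n=u^{n-m+1}\varphi_n$ with $\varphi_n$ holomorphic, and, up to a fixed nonzero factor,
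$$\varphi_n(o)=n(n-1)\cdots(n-m+2)\big(n-\tfrac12\big).\tag{9}$$

We show that some relation has an $\mathcal F$-component $g$ which is not holomorphic at $u=0$. Counting constants, the core components of the relations of (8) form a space of dimension at least
$$\binom{m+k_0}2-\binom m2=k_0m+\binom{k_0}2.$$
The operator $\widehat P$ kills their sum. By (E), the components other than $g$ are holomorphic at $o$.

Suppose that $g$ is always holomorphic too. Require $g$ to vanish to order $m-1$, and the other core components to order $m$. This imposes at most $k_0m-1$ conditions. By (9), $\widehat P$ then sends each nonzero component to a germ whose initial form is a nonzero multiple of a power $l_i^{\,j}$. Counting the linear relations among these powers, for $j\ge0$, leaves at most $\binom{k_0}2$ dimensions. The total is one less than required, a contradiction.

So some $g$ is not holomorphic, although $\widehat Pg(u)$ is. On a transversal to $D$, this is a regular singular equation with indicial polynomial (9), whose single valued solutions are holomorphic. Hence $g$ is not single valued.

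Subtract from the relation its continuation around $D$. Let $Q_\pm$ be the two points of $\Gamma$ near $\xi$ on the line dual to $(x,y)$. They are exchanged by this continuation. By (E), applied also on the cover $\sqrt u$, we obtain
$$h(Q_+)-h(Q_-)=\tilde g(u),\tag{10}$$
where $\tilde g\ne0$ and $h$ is a nonconstant holomorphic germ on $\Gamma$.

The quadratic differential $q=dh^2$ is rational. To see this, take for $u$ the value of $R-R(\Gamma)$ at the point of tangency with $\mathcal G$, and let $v$ be a generic affine coordinate on the dual plane. As $u\to0$,
$$\big(v(Q_+)-v(Q_-)\big)^2\sim-8u/R'',$$
where $R''$ is the second derivative of $R$ with respect to $v$ along the tangent line to $\Gamma$. By (10), $(dh/dv)^2$ is then a nonzero constant multiple of the rational function $R''$.

Equation (10) also shows that the quadratic form $Q_+^*q-Q_-^*q$ vanishes on the direction of $\mathcal F$. We continue this algebraic identity over the plane.

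Monodromy is transitive on the branches of $\operatorname{Leg}\mathcal G$, since the surface of pairs (point, tangent line) is irreducible. It induces the full symmetric group on a generic line section of the irreducible curve $\Gamma$. As $\Gamma$ is generic, a loop around $D$ fixes all branches of $\operatorname{Leg}\mathcal G$ and transposes $Q_+,Q_-$. So the normal subgroup fixing all these branches still induces the full symmetric group.

Consequently, for any two distinct points $Q,Q'$ of the line section, the nonzero form $Q^*q-Q'^*q$ vanishes on every branch of $\operatorname{Leg}\mathcal G$. Hence $\deg\mathcal G\le2$.

If $\deg\mathcal G=2$, all these differences are proportional. But the squares of three pairwise independent linear forms are linearly independent. So $\Gamma$ has degree $2$. $\square$

**• The classification.**

**Theorem 2. (Maximal sequences)** *Let $(\mathcal W_n)$ be a maximal sequence. Near a generic point of $U$ there is a chart with values in $\mathbb P^2$ in which the following hold.*

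(a) *All foliations of the sequence, except at most two, are linear. Every linear block is an algebraic web $\operatorname{Leg}C_n$.*

(b) *If some foliation is nonlinear, there is a foliation $\mathcal G$ of the dual plane with algebraic leaves, which has degree one or is a pencil of conics. The nonlinear foliations are branches of $\operatorname{Leg}\mathcal G$, and all but finitely many $C_n$ are $\mathcal G$-invariant.*

*Proof.* Take the chart of Proposition 4. Any finite set of nonlinear foliations can be moved into the core, together with their blocks. By Propositions 5 and 6, they are branches of $\operatorname{Leg}\mathcal G$ for a single $\mathcal G$ of the stated kind. So there are at most two of them.

Any one of them determines $\mathcal G$. If infinitely many $C_n$ were not invariant, we could apply Proposition 5 to a family chosen from these curves and reach a contradiction. $\square$

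By [10] and [5], every such $\mathcal G$ occurs. The theorem does not list the finitely many further linear foliations which may accompany it.

*Proof of Theorem 3.* Suppose there are counterexamples with fixed $k$ and $N\to\infty$. By (C), a web with at least five foliations is linearizable as soon as all its $5$-subwebs are.

In each counterexample, choose a nonlinearizable $5$-subweb $E$. For each $a\in E$, choose one $E_a$ avoiding $a$. For each $b\in E_a$, choose one $E_{ab}$ avoiding $a$ and $b$. No set of two foliations meets all these subwebs, and there are at most $31$ of them. Move the blocks which meet them into the core, whose order remains bounded.

Keep a growing number of blocks of a single order, and take an ultraproduct of the fields of meromorphic germs. We obtain a differential field containing a core and infinitely many disjoint blocks which satisfy the equations (B). The chosen $5$-subwebs of the core still violate the equations (C).

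Construct $\mathfrak p$ as in Section 1. This ideal and the core are defined over a finitely generated differential subfield [8]. By Seidenberg's theorem [15], such a field embeds in the field of meromorphic functions on a polydisc. The primality of $\mathfrak p$, the transcendence of the $P_i$ and the ideal memberships giving (F) are all preserved.

By (G), at a generic point there are uncountably many members whose slopes at that point differ from one another and from those of the core. Infinitely many of them converge on a common polydisc, where they form a maximal sequence with the core. Theorem 2 then linearizes the core after removal of at most two foliations. This contradicts the choice of the $5$-subwebs. $\square$

The webs attached to a general pencil of conics do not become linearizable after removal of one foliation [5, Proposition 2.7]. The number two in Theorems 2 and 3 therefore cannot be lowered.
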